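\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\bO}{{\bf 0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{An energy method for second-order sliding in refracting Filippov systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Simpson's stability criterion for equilibria on the tangency surface of a refracting Filippov system. The original argument iterates a return map and controls the errors that accumulate over arbitrarily many revolutions. We instead write down an energy that is continuous across the discontinuity surface, and differentiate it. This leads to an explicit Lyapunov function, and shows that convergence is exponential. The same calculation gives the asymptotics of the return map, the absence of Zeno behaviour, and the closeness of spiralling motion to second-order sliding motion. No hypotheses on smoothness are added. We also show that the linear bound stated for this closeness needs a square-root term when the initial point is off the discontinuity surface.
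\end{abstract}

\section{Introduction}
\label{sec:intro}

When a moving block meets a prestressed damper, its acceleration jumps but its velocity does not. Models with this feature can often be written as
\begin{equation}
\dot{x} = \begin{cases} f^L(x), & H(x) < 0, \\ f^R(x), & H(x) > 0, \end{cases}
\label{eq:f}
\end{equation}
where $f^L$ and $f^R$ have equal normal components on the discontinuity surface $\Sigma = \{H = 0\}$. Such systems are called {\em refracting}. Orbits cross $\Sigma$ everywhere except on a {\em tangency surface} $\cT$, where the common normal component vanishes. If both vector fields bend orbits back toward $\Sigma$, then orbits near $\cT$ spiral around it, while orbits on $\cT$ follow a {\em second-order sliding vector field} $f^T$.

Generic bifurcations of refracting systems were studied by Buzzi {\em et al.}~\cite{BuMe13}, and planar spiralling was analysed through return maps by Coll {\em et al.}~\cite{CoGa01}. Recently Simpson \cite{Si26} treated the spiralling motion in any number of dimensions. That work culminates in a criterion for the stability of a zero of $f^T$, in terms of its eigenvalues and the sign of a scalar $\Lambda$ \cite[Thm.~6.1]{Si26}. The proof has four stages. The return map is expanded; its iterates are compared to the flow of $f^T$ by an induction on three estimates; a trapping region is built to obtain Lyapunov stability; and convergence is deduced from the invariance of $\omega$-limit sets. We know of no other proof at this level of generality.

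Our aim is to replace these stages by one differentiation and a Lyapunov function. Let $V$ and $A$ be the velocity and acceleration of $H$ along an orbit. Although $A$ jumps on $\Sigma$, the energy
\[
E = V^2 - 2 A H
\]
does not, and it obeys $\dot{E} = -2 \dot{A} H$. By adding two higher-order terms to $E$ we remove the oscillating part of this derivative, and what remains is a positive multiple of $\Lambda E$. There is then no need to follow individual revolutions.

The ingredients have a long history. The function $E$ is the energy of a bouncing ball, and functions of this type are used to study Zeno behaviour in impacting systems \cite{LaAm13}. For relay systems, the stability of equilibria and of second-order sliding modes goes back to Anosov \cite{An59}, see also Fridman and Levant \cite{FrLe02}, and Lyapunov functions containing $|H|$ are classical in that setting; a recent planar instance is \cite{UpGl26}. Johansson {\em et al.}~\cite{JoBa02} obtained the envelope of the spiralling motion for linear relay systems. Our splitting of a discontinuous quantity is the algebra of Utkin's equivalent control \cite{Ut92}, and absorbing oscillations into a correction term is the basic step of averaging \cite{SaVe07}. The contribution here is the corrected energy \eqref{eq:Wz} for a general nonlinear refracting system, and the proofs that follow from it. The quantities $f^T$, $\beta$ and $\Lambda$, and the theorems being reproved, are taken from \cite{Si26}, but none of the results of that paper are assumed.

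We fix notation in \S\ref{sec:prelim}, and carry out the central calculation in \S\ref{sec:energy}. In \S\ref{sec:return} we recover the asymptotics of the return map, Theorem \ref{th:P}. In \S\ref{sec:noZeno} we compare spiralling to sliding, Theorem \ref{th:consistency}, and exclude Zeno behaviour, Theorem \ref{th:noZeno}. The stability criterion is Theorem \ref{th:stab} in \S\ref{sec:pseq}. These three sections are independent of one another, so the whole proof of the stability criterion consists of \S\ref{sec:prelim}, \S\ref{sec:energy} and \S\ref{sec:pseq}. Closing remarks are given in \S\ref{sec:conc}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Filippov solutions}

Throughout, \eqref{eq:f} is {\em piecewise-$C^3$} on an open set $\Omega \subset \mathbb{R}^n$. This means $f^L$ and $f^R$ are $C^3$ on $\Omega$, $H$ is $C^4$ on $\Omega$, and $\nabla H \ne \bO$ on $\Sigma$.

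A {\em solution} is a Filippov solution: an absolutely continuous function $\phi$ that, for almost all $t$, obeys \eqref{eq:f} if $\phi(t) \notin \Sigma$, and has velocity $(1-s) f^L + s f^R$ for some $s \in [0,1]$ if $\phi(t) \in \Sigma$. There is a solution through every point, and every solution can be continued forward either for all time or until it leaves a given compact subset of $\Omega$ \cite[\S 7]{Fi88}. We do not need uniqueness.

A point $x^*$ is {\em Lyapunov stable} if, given any neighbourhood of $x^*$, all solutions that start sufficiently near $x^*$ remain in this neighbourhood for $t \ge 0$. Otherwise $x^*$ is {\em unstable}. It is {\em asymptotically stable} if it is Lyapunov stable and all solutions that start sufficiently near $x^*$ converge to it.

Given two functions $g_L$ and $g_R$, we write $g$ for the function equal to $g_L$ where $H \le 0$, and to $g_R$ where $H > 0$. Likewise $f$ is formed from $f^L$ and $f^R$. We use two elementary facts.
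\begin{enumerate}
\item[(F1)] If $g_L$ and $g_R$ are $C^1$ and agree on $\Sigma$, then $g$ is locally Lipschitz, and hence Lipschitz on compact sets. (A segment joining opposite sides of $\Sigma$ can be cut at a point of $\Sigma$.)
\item[(F2)] A Lipschitz function of $t$ has zero derivative at almost every one of its zeros. (It is differentiable almost everywhere, and only countably many zeros are isolated.)
\end{enumerate}

\subsection{The tangency surface}

Write $\cL_f h = \nabla h^{\sf T} f$ for the Lie derivative, and for $Z = L,R$ let
\[
V_Z = \cL_{f^Z} H, \qquad A_Z = \cL_{f^Z}^2 H, \qquad J_Z = \cL_{f^Z}^3 H.
\]
These functions are $C^3$, $C^2$ and $C^1$ respectively.

\begin{definition}
The system \eqref{eq:f} is {\em refracting} if $V_L = V_R$ on $\Sigma$. Its {\em tangency surface} is then $\cT = \{ x \in \Sigma \mid V(x) = 0 \}$. A point of $\cT$ is a {\em visible fold} of $f^L$ if $A_L < 0$, and of $f^R$ if $A_R > 0$. A point or subset of $\cT$ is {\em invisible-invisible} if $A_L > 0 > A_R$ there.
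\end{definition}

Wherever the denominators are non-zero, on or off $\cT$, let
\begin{equation}
f^T = \frac{A_L f^R - A_R f^L}{A_L - A_R}, \qquad
\beta = \frac{2}{A_L} - \frac{2}{A_R}, \qquad
\Lambda = \frac{J_L}{A_L^2} - \frac{J_R}{A_R^2}.
\label{eq:defs}
\end{equation}
An invisible-invisible point has $\beta > 0$. It is {\em attracting} if $\Lambda < 0$, and {\em repelling} if $\Lambda > 0$.

At a point of $\cT$ the vector $f^R$ is tangent to $\Sigma$, on which $V_L - V_R$ vanishes. So $\nabla V_L^{\sf T} f^R = A_R$, and therefore
\begin{equation}
\nabla V_L^{\sf T} \big( (1-s) f^L + s f^R \big) = (1-s) A_L + s A_R \qquad \text{on $\cT$}.
\label{eq:tangent}
\end{equation}
At an invisible-invisible point, \eqref{eq:tangent} vanishes for exactly one $s$. This value lies in $(0,1)$, and the corresponding convex combination is $f^T$. Also $\nabla H$ and $\nabla V_L$ are linearly independent there, because $f^L$ is orthogonal to the first but not to the second. Thus near such a point $\cT$ is a $C^3$ manifold of codimension two, $f^T$ is tangent to $\cT$, and the orbits of $f^T$ on $\cT$ are solutions of \eqref{eq:f}.

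\section{An energy for spiralling motion}
\label{sec:energy}

Consider a refracting system, and let $S \subset \cT$ be compact and invisible-invisible. Fix $m > 0$ and a compact neighbourhood $\cN \subset \Omega$ of $S$ on which $A_L \ge m$ and $A_R \le -m$. All $\cO$-estimates are uniform on $\cN$. Since $A H \le 0$ on $\cN$, we can define
\begin{equation}
E = V^2 - 2 A H = V^2 + 2 |A| |H|, \qquad r = \sqrt{E}.
\label{eq:E}
\end{equation}
Then $V = \cO(r)$ and $H = \cO(r^2)$, and $E$ vanishes precisely on $\cT$.

Any pair $g_L, g_R$ of $C^1$ functions, scalar or vector, can be split as
\begin{equation}
g = \bar{g} + A \hat{g}, \qquad \text{where} \quad
\bar{g} = \frac{A_L g_R - A_R g_L}{A_L - A_R}, \quad
\hat{g} = \frac{g_L - g_R}{A_L - A_R}.
\label{eq:split}
\end{equation}
Both $\bar{g}$ and $\hat{g}$ are $C^1$ across $\Sigma$. So the jump in $g$ is carried entirely by $A = \dot{V}$, and can be removed by an integration by parts. We apply \eqref{eq:split} to $f$ and to $\kappa = \frac{2 J}{3 A}$. By \eqref{eq:defs},
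\begin{equation}
\bar{f} = f^T, \qquad
\bar{\kappa} = \frac{2}{3} \cdot \frac{A_L A_R}{A_R - A_L} \, \Lambda = \frac{4 \Lambda}{3 \beta}.
\label{eq:bars}
\end{equation}
Now define a corrected energy and a corrected position by
\begin{equation}
W = E + \kappa H V - \hat{\kappa} V E, \qquad z = x - V \hat{f}.
\label{eq:Wz}
\end{equation}
Notice
\begin{equation}
W = E + \cO(r^3), \qquad z = x + \cO(r).
\label{eq:close}
\end{equation}
In \eqref{eq:E} and \eqref{eq:Wz} the discontinuous factors $A$ and $\kappa$ only occur multiplied by $H$. Hence $V$, $E$, $W$ and $z$ are Lipschitz on $\cN$ by (F1).

\begin{lemma}
Along any solution in $\cN$, for almost all $t$,
\begin{equation}
\dot{E} = \cO(E), \qquad
\dot{W} = \frac{4 \Lambda}{3 \beta} \, E + \cO(r^3), \qquad
\dot{z} = f^T + \cO(r).
\label{eq:main}
\end{equation}
\label{le:main}
\end{lemma}

\begin{proof}
Off $\Sigma$ we have $\dot{H} = V$, $\dot{V} = A$ and $\dot{A} = J$. Thus
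\[
\dot{E} = -2 J H = -3 \kappa A H, \qquad
\tfrac{d}{dt} (H V) = V^2 + A H = E + 3 A H.
\]
The first identity gives $\dot{E} = \cO(E)$. As $\kappa$, $\hat{\kappa}$ and $\hat{f}$ have bounded derivatives on each side of $\Sigma$,
\begin{align*}
\tfrac{d}{dt} (E + \kappa H V) &= \kappa E + \cO(r^3), \\
\tfrac{d}{dt} (\hat{\kappa} V E) &= A \hat{\kappa} E + \cO(r^3), \\
\tfrac{d}{dt} (V \hat{f}) &= A \hat{f} + \cO(r).
\end{align*}
So $\dot{W} = (\kappa - A \hat{\kappa}) E + \cO(r^3)$ and $\dot{z} = f - A \hat{f} + \cO(r)$. By \eqref{eq:split} and \eqref{eq:bars}, this is \eqref{eq:main}.

Now consider the times at which the solution $\phi$ lies on $\Sigma$. Solutions in $\cN$ are Lipschitz, so at almost all of these times $V = \dot{H} = 0$ by (F2), that is, $\phi(t) \in \cT$. The functions $E$, $W$, $z - x$ and $V_L$ vanish on $\cT$, so by (F2) their time derivatives vanish at almost all of these times too. By \eqref{eq:tangent}, $\dot{V}_L = 0$ forces $\dot{\phi} = f^T$. Hence $\dot{E} = \dot{W} = 0$ and $\dot{z} = f^T$, which is \eqref{eq:main} with $r = 0$.
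\end{proof}

By Gronwall's inequality, the first estimate in \eqref{eq:main} provides $C_0 > 0$ such that, while a solution remains in $\cN$,
\begin{equation}
\re^{-C_0 |t - t_0|} E(\phi(t_0)) \le E(\phi(t)) \le \re^{C_0 |t - t_0|} E(\phi(t_0)).
\label{eq:gronwall}
\end{equation}

\section{One revolution about the tangency surface}
\label{sec:return}

Given $x \in \Sigma$ with $V(x) > 0$, follow $f^R$ until the orbit returns to $\Sigma$, then follow $f^L$ until it returns again. Write $P(x)$ for the final point and $\tau(x)$ for the total time. The following result is \cite[Thm.~4.1]{Si26}.

\begin{theorem}
Let $S$ be a compact invisible-invisible set of a refracting piecewise-$C^3$ system \eqref{eq:f}. For all $x \in \Sigma$ in some neighbourhood of $S$ with $\nu = V(x) > 0$, the point $P(x)$ exists and
\begin{align}
\tau(x) &= \beta(x) \nu + \cO(\nu^2), \label{eq:tau} \\
P(x) &= x + 2 \left( \frac{f^L(x)}{A_L(x)} - \frac{f^R(x)}{A_R(x)} \right) \nu + \cO(\nu^2), \label{eq:P} \\
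V(P(x)) &= \nu + \tfrac{2}{3} \Lambda(x) \nu^2 + \cO(\nu^3). \label{eq:VP}
\end{align}
\label{th:P}
\end{theorem}

\begin{proof}
For $x$ close to $S$ the value $\nu$ is small, so the orbit remains in $\cN$ over the times of order $\nu$ that occur below. Over such times $E = \nu^2 + \cO(\nu^3)$, by \eqref{eq:gronwall}. While $H > 0$ we have $\ddot{H} \le -m$, so the orbit returns to $\Sigma$ after a time $\tau_R \le 2 \nu / m$. It arrives with $V = -\sqrt{E} = -\nu + \cO(\nu^2)$. In the same way it returns from $H < 0$ after a further time $\tau_L = \cO(\nu)$, with $V$ equal to $\nu' = \nu + \cO(\nu^2)$.

The orbit stays within $\cO(\nu)$ of $x$, so on side $Z$ we have $\dot{V} = A_Z(x) + \cO(\nu)$ and $\dot{\phi} = f^Z(x) + \cO(\nu)$. The first relation gives
\[
\tau_R = -\frac{2 \nu}{A_R(x)} + \cO(\nu^2), \qquad \tau_L = \frac{2 \nu}{A_L(x)} + \cO(\nu^2),
\]
hence \eqref{eq:tau}, and the second then gives \eqref{eq:P}.

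By Lemma \ref{le:main} and \eqref{eq:tau}, the change in $W$ over the revolution is $\frac{4}{3} \Lambda(x) \nu^3 + \cO(\nu^4)$. On $\Sigma$ we have $W = V^2 - \hat{\kappa} V^3$, and the term $\hat{\kappa} V^3$ differs by $\cO(\nu^4)$ between $x$ and $P(x)$. Thus $\nu'^2 - \nu^2 = \frac{4}{3} \Lambda(x) \nu^3 + \cO(\nu^4)$. Dividing by $\nu' + \nu = 2 \nu + \cO(\nu^2)$ gives \eqref{eq:VP}.
\end{proof}

\section{Comparison to sliding motion and absence of Zeno behaviour}
\label{sec:noZeno}

Here we treat \cite[Thms.~5.1 and 5.2]{Si26}.

\begin{theorem}
Let $S$ be a compact invisible-invisible set of a refracting piecewise-$C^3$ system \eqref{eq:f}, and let $b > 0$. There exist $\delta, M > 0$ with the following property. If $\xi$ is an orbit of $f^T$ that starts at $y$ and lies in $S$ for $0 \le t \le b$, and $\phi$ is a solution that starts at $x$ with $\| x - y \| < \delta$, then
\begin{equation}
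\| \phi(t) - \xi(t) \| \le M \left( \| x - y \| + |H(x)|^{\frac{1}{2}} \right), \qquad \text{for all $0 \le t \le b$}.
\label{eq:bound}
\end{equation}
In particular, if $x \in \Sigma$ then $\| \phi(t) - \xi(t) \| \le M \| x - y \|$.
\label{th:consistency}
\end{theorem}

\begin{proof}
Let $d = \| x - y \| + |H(x)|^{\frac{1}{2}}$. Since $V$ is Lipschitz and $V(y) = 0$, we have $r(x) = \cO(d)$. For as long as $t \le b$ and $\phi$ remains in $\cN$, \eqref{eq:gronwall} gives $r(\phi(t)) = \cO(d)$. Integrating the equation for $z$ in \eqref{eq:main} and using \eqref{eq:close}, we obtain
\[
\phi(t) - \xi(t) = \int_0^t \big( f^T(\phi(u)) - f^T(\xi(u)) \big) \, du + \cO(d).
\]
As $f^T$ is Lipschitz on $\cN$, Gronwall's inequality gives \eqref{eq:bound} for these times. If $\delta$ is small, then $M d$ is less than the distance from $S$ to $\partial \cN$, so $\phi$ cannot reach $\partial \cN$ by the time $b$.
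\end{proof}

In \cite[Thm.~5.1]{Si26} the linear bound is stated for all nearby $x \notin \cT$. The proof given there is carried out for $x \in \Sigma$, and the extension to other points is asserted. The next example shows that this extension fails, and that the exponent $\frac{1}{2}$ in \eqref{eq:bound} cannot be increased.

\begin{example}
Let $f^L(x) = (x_2, 1)$, $f^R(x) = (x_2, -1)$ and $H(x) = x_1$. Then $\cT$ is the origin, which is invisible-invisible, and $\xi(t) \equiv \bO$. The solution from $x = (\ee, 0)$, $\ee > 0$, reaches $(0, -\sqrt{2 \ee})$ at the time $\sqrt{2 \ee}$.
\end{example}

\begin{theorem}
For a refracting piecewise-$C^3$ system \eqref{eq:f}, if a solution starts off $\cT$ and meets $\cT$ in finite forward or backward time, then the first point at which it does so is not invisible-invisible.
\label{th:noZeno}
\end{theorem}

\begin{proof}
Suppose $\phi(t_0)$ is invisible-invisible, and take $S = \{ \phi(t_0) \}$. By \eqref{eq:gronwall}, $E(\phi(t)) = 0$ for all $t$ near $t_0$. So $\phi(t) \in \cT$ for these $t$, and $t_0$ is not a first meeting time.
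\end{proof}

\section{Stability of second-order pseudo-equilibria}
\label{sec:pseq}

\begin{definition}
A point $x^* \in \cT$ is a {\em second-order pseudo-equilibrium} if $A_L(x^*) \ne A_R(x^*)$ and $f^T(x^*) = \bO$. It is {\em admissible} if $A_L(x^*) A_R(x^*) < 0$.
\end{definition}

Write $\tilde{f}^T$ for the restriction of $f^T$ to $\cT$ in local coordinates $\tilde{x} \in \mathbb{R}^{n-2}$, and let $B$ be its Jacobian matrix at $x^*$. The eigenvalues of $B$ do not depend on the choice of coordinates. The following result is \cite[Thm.~6.1]{Si26}, with a rate of convergence added.

\begin{theorem}
Let $x^*$ be a second-order pseudo-equilibrium of a refracting piecewise-$C^3$ system \eqref{eq:f}.
\begin{enumerate}
\item
Suppose $x^*$ is invisible-invisible, $\Lambda(x^*) < 0$, and every eigenvalue of $B$ has negative real part. Then $x^*$ is asymptotically stable. Moreover, there exist $M, \gamma > 0$ such that every solution starting at a point $x$ sufficiently near $x^*$ obeys
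\begin{equation}
\| \phi(t) - x^* \| \le M \re^{-\gamma t} \left( \| x - x^* \| + |H(x)|^{\frac{1}{2}} \right), \qquad \text{for all $t \ge 0$}.
\label{eq:rate}
\end{equation}
\item
Suppose $x^*$ is a visible fold of $f^L$ or $f^R$. Or suppose $x^*$ is invisible-invisible, and either $\Lambda(x^*) > 0$ or $B$ has an eigenvalue with positive real part. Then $x^*$ is unstable.
\end{enumerate}
\label{th:stab}
\end{theorem}

\begin{proof}
Translate so that $x^* = \bO$. When $x^*$ is invisible-invisible we use \S\ref{sec:energy} with $S = \{ x^* \}$.

\medskip \noindent
(1) Let $\Pi$ be a matrix whose rows form a basis of the tangent space of $\cT$ at $\bO$, and let $\tilde{x} = \Pi x$. Then $(H, V_L, \tilde{x})$ are $C^3$ coordinates near $\bO$, in which $\cT$ is given by $H = V_L = 0$. The Lipschitz function $V_L - V$ vanishes on $\Sigma$, so is $\cO(|H|)$. Hence $H$ and $V_L$ are both $\cO(r)$, so $x$ is within $\cO(r)$ of the point of $\cT$ with the same coordinate $\tilde{x}$. Let $\eta = \Pi z = \tilde{x} + \cO(r)$. Then, using Lemma \ref{le:main},
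\begin{equation}
\| x \| = \cO(\| \eta \| + r), \qquad
\dot{\eta} = \Pi f^T(x) + \cO(r) = \tilde{f}^T(\eta) + \cO(r).
\label{eq:eta}
\end{equation}
By the eigenvalue assumption there is a symmetric positive-definite matrix $Q$ with $B^{\sf T} Q + Q B = -2 I$. (If $n = 2$, all terms involving $\eta$ are absent.) We have $\tilde{f}^T(\eta) = B \eta + o(\| \eta \|)$ and $\Lambda(\bO) < 0$. So by \eqref{eq:close}, \eqref{eq:main} and \eqref{eq:eta}, after shrinking $\cN$ there exist $c, C > 0$ such that
\[
\tfrac{1}{2} r^2 \le W \le 2 r^2, \qquad
\dot{W} \le -c r^2, \qquad
\tfrac{d}{dt} \big( \eta^{\sf T} Q \eta \big) \le -\| \eta \|^2 + C \| \eta \| r,
\]
almost everywhere along solutions in $\cN$. Our Lyapunov function is
\[
U = \eta^{\sf T} Q \eta + \frac{1 + C^2}{2 c} \, W.
\]
It is Lipschitz, and lies between two positive multiples of $\| \eta \|^2 + r^2$. Since $C \| \eta \| r \le \frac{1}{2} \| \eta \|^2 + \frac{1}{2} C^2 r^2$,
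\[
\dot{U} \le -\tfrac{1}{2} \left( \| \eta \|^2 + r^2 \right) \le -2 \gamma U,
\]
for some $\gamma > 0$. Also, there exist $c_1, c_2 > 0$ such that
\[
c_1 \| x \|^2 \le U(x) \le c_2 \left( \| x \|^2 + |H(x)| \right).
\]
The lower bound follows from \eqref{eq:eta}, and the upper bound holds because $\eta$ and $V$ are Lipschitz and vanish at $\bO$. Thus a solution that starts near $\bO$ has $U < \min_{\partial \cN} U$, never reaches $\partial \cN$, and obeys $U(\phi(t)) \le \re^{-2 \gamma t} U(x)$ for all $t \ge 0$. This gives \eqref{eq:rate}, and hence asymptotic stability.

\medskip \noindent
(2) If $A_R(\bO) > 0$, the orbit of $f^R$ from $\bO$ has $H > 0$ for small $t > 0$. It is therefore a solution that leaves a neighbourhood of $\bO$, so $\bO$ is unstable. The case $A_L(\bO) < 0$ is symmetric.

Now let $\bO$ be invisible-invisible. If $\Lambda(\bO) > 0$, then by \eqref{eq:close} and \eqref{eq:main} we can shrink $\cN$ so that $W \ge \frac{1}{2} E$ and $\dot{W} \ge c W$ for some $c > 0$. Since $W$ is bounded on $\cN$, every solution that starts in $\cN \setminus \cT$ leaves $\cN$. If $B$ has an eigenvalue with positive real part, then $\bO$ is unstable for the $C^2$ vector field $\tilde{f}^T$ by linearisation, and the nearby orbits of this vector field are solutions of \eqref{eq:f}. In either case $\bO$ is unstable.
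\end{proof}

\begin{remark}
Theorem \ref{th:stab} covers all admissible pseudo-equilibria, and indeed all with $A_L A_R \ne 0$. Admissibility is tacit in the eigenvalue test for instability in \cite[Thm.~6.1]{Si26}, whose proof treats the orbits of $f^T$ as solutions. The only case of that test not included above has one of $A_L(x^*)$, $A_R(x^*)$ equal to zero and neither fold visible. In this degenerate case the test is false, as shown in Appendix \ref{app:degenerate}.
\end{remark}

\section{Discussion}
\label{sec:conc}

We have derived the four theorems of \cite{Si26} on spiralling motion, one of them in corrected form, from Lemma \ref{le:main}. The lemma says that, after the corrections \eqref{eq:Wz}, position evolves under $f^T$ and energy changes at the relative rate $\frac{4 \Lambda}{3 \beta}$, up to errors of the size of the amplitude $r$. The number of revolutions, which is unbounded near $\cT$, does not enter. The refracting condition is what makes this possible: without it $E$ jumps whenever an orbit crosses $\Sigma$ with $V_L^2 \ne V_R^2$.

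Nothing in Lemma \ref{le:main} refers to an equilibrium, so it may be useful for other invariant sets of $f^T$. The stability of periodic orbits is raised as a problem in \cite{Si26}. Equation \eqref{eq:main} suggests that the deciding quantity is the time average of $\Lambda / \beta$, but we have not pursued this here.

\appendix

\section{A degenerate pseudo-equilibrium}
\label{app:degenerate}

This appendix is not needed for the proofs above. It shows that if $A_L(x^*) = 0$ and $A_R(x^*) < 0$, then $x^*$ can be Lyapunov stable even though $B$ has eigenvalues with positive real part. Let $H(x) = x_1$, $f^L(x) = G x$ and $f^R(x) = G x + q$, where
\[
G = \begin{bmatrix} -1 & 1 & 0 & 0 \\ 0 & -1 & 1 & 0 \\ 0 & 0 & -1 & 1 \\ 0 & 0 & 0 & -1 \end{bmatrix}, \qquad
q = \begin{bmatrix} 0 \\ -1 \\ 4 \\ -12 \end{bmatrix}.
\]
The system is refracting, with $\cT = \{ x_1 = x_2 = 0 \}$. On $\cT$ we have $A_L = x_3$, $A_R = x_3 - 1$ and $\tilde{f}^T = (3 x_3 + x_4, -12 x_3 - x_4)$. So $\bO$ is a second-order pseudo-equilibrium, and $B$ has eigenvalues $1 \pm 2 \sqrt{2} \, \ri$.

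Let $\phi$ be a solution with $\| \phi(0) \| \le \ee < 1$. Then
\begin{equation}
\phi(t) = \re^{G t} \phi(0) + \int_0^t \re^{G (t-u)} q \, s(u) \, du,
\label{eq:voc}
\end{equation}
where $0 \le s \le 1$, and $s = 0$ wherever $\phi_1 < 0$. Set $s(u) = 0$ for $u < 0$. The first component of $\re^{G t} q$ is $-t \re^{-t} (1 - 2 t + 2 t^2) \le -\frac{1}{2} t \re^{-t}$. So at any time $t$ with $\phi_1(t) \ge 0$, \eqref{eq:voc} gives $\int_{t-1}^t (t-u) s(u) \, du = \cO(\ee)$. Splitting the range of integration at $u = t - \sqrt{\ee}$, we deduce
\[
\int_{t-1}^t s(u) \, du \le \sqrt{\ee} + \frac{1}{\sqrt{\ee}} \int_{t-1}^t (t-u) s(u) \, du = \cO(\sqrt{\ee}).
\]
On a closed interval of unit length, either $s \equiv 0$, or we can apply this estimate at the last time in the interval with $\phi_1 \ge 0$. So the integral of $s$ over every such interval is $\cO(\sqrt{\ee})$. Since $\re^{G t}$ decays exponentially, \eqref{eq:voc} gives $\| \phi(t) \| = \cO(\sqrt{\ee})$ uniformly for $t \ge 0$. Thus $\bO$ is Lyapunov stable.

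\end{document}
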